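# A Criterion for the Energy Decay of Waves with Weak Dissipation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the equation

$$\Box v+b(t,x)v_t=0,\qquad x\in\mathbb R^n,\quad n\ge2,\quad t\ge0,$$

for measurable coefficients $b\ge0$ of the critical size $1/t$ or $1/|x|$ which change by at most a fixed factor in unit time. We prove that every solution is asymptotically free, and we determine exactly the directions in which energy can escape.

This gives a necessary and sufficient condition for the decay of the energy: an integral of $b$ over a paraboloid has to diverge for almost every direction of its axis. No regularity in $x$, monotonicity or pointwise lower bound is assumed.

The critical size is optimal. For coefficients of size $|x|^{-\gamma}$ with any $\gamma<1$ the criterion fails, and increasing the dissipation can prevent the decay.

## 1 Introduction

Let $n\ge2$ and let $b\ge0$ be a bounded Borel function. This paper concerns the real solutions of

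$$\Box v+b(t,x)v_t=0,\qquad v(0,\cdot)=v_1\in H^1,\quad v_t(0,\cdot)=v_2\in L_2.\tag{1.1}$$

Their energy satisfies

$$E(v;t)=\frac12\int\big(v_t^2+|\nabla v|^2\big)\,dx,\qquad \frac{d}{dt}E(v;t)=-\int bv_t^2\,dx.\tag{1.2}$$

We say that $b$ *produces decay* if $E(v;t)\to0$ for every solution, and we ask which coefficients do so.

**I.** For the model $b=\mu/(1+t)$ the energy is $O(t^{-\min\{\mu,2\}})$, see [Mat77], [Ues80]. Wirth [Wir04] explained this rate through an explicit representation and located the part of the phase space which causes it. He treated more general regular coefficients $b(t)$ in [Wir06], [Wir07]. Rates for $b\sim\mu/|x|$ were found in [ITY13].

Coefficients of this size form the borderline for our question. Mochizuki [Moc76] obtained non-decaying solutions for $b\lesssim\langle x\rangle^{-1-\delta}$. Matsumura [Mat77] obtained decay for $b\gtrsim(1+t+|x|)^{-1}$ and $b_t\le0$. Mochizuki and Nakazawa [MN96] narrowed the gap to iterated logarithms. These results compare $b$ with a function of $t$ and $|x|$. They leave the question open when $b$ is effective in some places and negligible in others.

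**II.** For such coefficients one usually imposes a condition along all light rays, following [RT74]. Conditions of this kind govern *uniform* decay. For instance, Kawashita, Nakazawa and Soga [KNS04] showed that uniform decay fails if $b$ vanishes near a half-line.

The decay of each single solution is a different matter. Its frequency stays fixed while $t\to\infty$, so diffraction cannot be neglected. To our knowledge no necessary and sufficient condition has been available for $n\ge2$, even for time-independent $b=O(1/|x|)$.

**III.** We give such a condition under the assumptions

$$0\le b(t,x)\le\frac{M}{1+\min\{t,|x|\}},\tag{A1}$$

$$b(t',x)\le M\,b(t,x)\qquad\text{for } t,t'\ge0,\ |t-t'|\le1.\tag{A2}$$

They hold for $\mu/(1+t)$ and for every Borel function $0\le b(x)\lesssim\langle x\rangle^{-1}$.

Let $\mathbb S$ be the unit sphere, $m=\frac{n-1}2$ and $b_0(r,\omega)=b(r,r\omega)$. We integrate $b$ over the paraboloid with axis $\omega\in\mathbb S$, the Fresnel zone of the ray:

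$$W(\omega)=\int_{|x|\ge1,\ |x|-x\cdot\omega\le1}\frac{b(|x|,x)}{|x|^{m}}\,dx=\int_1^\infty r^m\int_{1-\omega\cdot\theta\le1/r}b_0(r,\theta)\,d\theta\,dr.\tag{1.3}$$

Put $\Omega=\{\omega: W(\omega)<\infty\}$. Our criterion is

$$b\text{ produces decay}\iff W(\omega)=\infty\text{ for almost every }\omega.\tag{1.4}$$

It follows from a description of all solutions. We call $F\in L_2(\mathbb R\times\mathbb S)$ the *radiation field* of $v$ if, with $r=|x|$ and $\omega=x/r$,

$$\big\|(v_t,\nabla v)(t,\cdot)-r^{-m}F(t-r,\omega)\,(1,-\omega)\big\|_2\to0,\qquad t\to\infty.\tag{1.5}$$

Then $E(v;t)\to\|F\|_2^2$, and $v$ is asymptotic to the free wave with the same field, cf. [Fri80]. Theorem 3.6 states that every solution has a radiation field, and that these fields form a dense subspace of $L_2(\mathbb R\times\Omega)$. We do not obtain decay rates.

**IV.** Section 2 shows that the energy stays near the light cone and varies little across a Fresnel zone. We use the scaling multiplier of Morawetz [Mor61] and the $r^p$ multiplier of Dafermos and Rodnianski [DR10] with $p=1$. The $r^p$ method was applied to the model equation, in its cosmological form, in [Hag25].

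Section 3 contains the main theorem. Its proof averages the outgoing wave over Fresnel zones and imitates the convergence proof for a semimartingale. A related parabolic geometry appears in the work of Denisov and Kupin [DK12] on the absolutely continuous spectrum of Schrödinger operators.

Section 4 shows that the power in (A1) cannot be lowered. The appendix compares (1.4) with earlier conditions and settles the question for arbitrary coefficients $b(t)\ge0$.

## 2 Multiplier Estimates

In Sections 2 and 3 we assume (A1) and (A2). We write

$$s=t-r,\qquad L=\partial_t+\partial_r,\qquad \underline L=\partial_t-\partial_r,\qquad e=\tfrac12(u_t^2+|\nabla u|^2).$$

The gradient and Laplacian on $\mathbb S$ are $\nabla_\omega$ and $\Delta_\omega$.

**Reduction to the forward cone.** Suppose that the data are compactly supported. After a shift of time the solution is defined for $t\ge t_0\ge1$ and supported in $\{r\le t\}$. The shifted coefficient still satisfies (A2). On this cone it also satisfies

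$$b\lesssim\frac1{1+r},\qquad b(r+s,r\omega)\sim_S b_0(r,\omega)\quad\text{for }0\le s\le S\text{ and large }r,\tag{2.1}$$

where $b_0$ refers to the original coefficient.

We call a function $u\in C([t_0,\infty);H^1)\cap C^1([t_0,\infty);L_2)$ supported in this cone *admissible* if

$$|\Box u|\le\sqrt b\,g,\qquad\sqrt b\,|u_t|\le g\qquad\text{for some }g\in L_2([t_0,\infty)\times\mathbb R^n).$$

With $\delta(T)=\int_T^\infty\|g(t)\|_2^2\,dt$, the energy identity gives

$$|E(u;t)-E(u;T)|\le\delta(T),\qquad t\ge T.\tag{2.2}$$

By (1.2), the above solutions are admissible with $g=\sqrt b\,|v_t|$ and $\delta(T)\le E(v;T)$. The multiplier identities below are derived for smooth functions. They extend to admissible ones by mollification in $x$.

**Lemma 2.1.** *Let $u$ be admissible, and let $0\le\varrho\in C_0^\infty(0,1)$ have integral one. For $0<\varepsilon\le1$ put $u_\varepsilon(t)=\int\varrho(h)u(t-\varepsilon h)\,dh$. Then $u_\varepsilon$ and $\partial_tu_\varepsilon$ are admissible for $t\ge t_0+1$, and*

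$$\lim_{\varepsilon\to0}\ \limsup_{t\to\infty}E(u-u_\varepsilon;t)=0.$$

*Proof.* By (A2), $u(\cdot-h)$ is admissible for $0\le h\le1$, with majorant $\sqrt M\,g(\cdot-h)$. Integration in $h$ gives the first claim. Now (2.2) yields

$$E(u-u_\varepsilon;t)\le E(u-u_\varepsilon;T)+C\delta(T-1),\qquad t\ge T,$$

with $C$ independent of $\varepsilon$. Let first $\varepsilon\to0$ and then $T\to\infty$. $\square$

**The interior of the cone.** Put $Ku=tu_t+x\cdot\nabla u+mu$ and

$$y(t)=\frac1{2t^2}\int\Big((Ku)^2+t^2|\nabla u|^2-(x\cdot\nabla u)^2+\frac{n^2-1}4u^2\Big)dx.$$

We have $t^2|\nabla u|^2-(x\cdot\nabla u)^2=(t^2-r^2)u_r^2+t^2r^{-2}|\nabla_\omega u|^2$ and $Lu=(Ku+su_r-mu)/t$. Therefore

$$y(t)\sim\int\Big((Lu)^2+\frac{|\nabla_\omega u|^2}{r^2}+\frac st\,e+\frac{u^2}{t^2}\Big)dx.\tag{2.3}$$

**Lemma 2.2.** *If $u$ is admissible, then $y(t)\to0$.*

*Proof.* Expanding the square and integrating by parts, we get

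$$ty=tE(u;t)+\int u_t(x\cdot\nabla u+mu)\,dx,\qquad (ty)'=\int\Box u\,Ku\,dx.$$

Hence $y'+y/t\le\|g\|_2\,\|\sqrt b\,Ku/t\|_2$.

On $\{r\ge t/2\}$ we have $b\lesssim1/t$, so this region contributes $O(\sqrt{y/t})$ to the last norm. On $\{r\le t/2\}$ we have

$$\sqrt b\,|Ku|/t\lesssim g+t^{-1/2}|u_r|+t^{-1}r^{-1/2}|u|.$$

The divergence theorem for the field $(1-2r/t)u^2\omega$, together with $n\ge2$ and (2.3), gives

$$\int_{r\le t/2}\frac{u^2}r\,dx\lesssim\int_{r\le t/2}\Big(tu_r^2+\frac{u^2}t\Big)dx\lesssim ty.$$

Thus $\|\sqrt b\,Ku/t\|_2\lesssim\|g\|_2+\sqrt{y/t}$, and so

$$y'+\frac y{2t}\lesssim\|g(t)\|_2^2.$$

The right-hand side is integrable, which proves the claim. $\square$

**The wave zone.** The function $\psi=r^mu$ solves

$$L\underline L\psi-r^{-2}\Delta_\omega\psi=\phi:=r^m\Box u-m(m-1)r^{-2}\psi.\tag{2.4}$$

Let $T\ge t_0$, $0<S\le T/6$ and $\bar E=\sup_{t\ge T}E(u;t)$. Since $u$ vanishes for $s<0$, Poincaré's inequality gives

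$$\int_{s\le3S}\psi^2\,dr\,d\omega\lesssim S^2\bar E,\qquad t\ge T.\tag{2.5}$$

**Lemma 2.3.** *If $u$ is admissible, then*

$$\int_T^\infty\!\!\int_{s\le2S}\Big(\frac rS(L\psi)^2+\frac{|\nabla_\omega\psi|^2}{r^2}\Big)dr\,d\omega\,dt\lesssim Ty(T)+S\delta(T)+\frac{S^2}T\bar E.\tag{2.6}$$

*The constant depends only on $n$ and the first bound in (2.1).*

*Proof.* Let $w(s)=(1-s/(3S))_+^2$. We multiply (2.4) by $wrL\psi$ and integrate with respect to $dr\,d\omega$. Since $Ls=0$ and $\underline Ls=2$, this gives

$$\frac d{dt}\int\frac w2\Big(r(L\psi)^2+\frac{|\nabla_\omega\psi|^2}r\Big)+\int\Big(\frac w2-rw'\Big)(L\psi)^2+\int\frac{w|\nabla_\omega\psi|^2}{2r^2}=\int wr\phi\,L\psi.$$

For $s\ge0$ we have $-w'\ge2w/(3S)$, and

$$wr|\phi\,L\psi|\le\frac{wr}{3S}(L\psi)^2+Swr\phi^2.$$

The first term on the right is absorbed. For the second, the bound $rb\lesssim1$ gives $r\phi^2\lesssim r^{2m}g^2+r^{-3}\psi^2$. As $r\sim t$ on the support of $w\psi$, (2.5) shows that its space-time integral is $O(S\delta(T)+S^3T^{-2}\bar E)$.

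The boundary term at time $T$ is $O(Ty(T))$ by (2.3). Finally, $w\ge1/9$ for $s\le2S$. $\square$

**Corollary 2.4.** *If $u$ is admissible, then $\displaystyle\lim_{S\to\infty}\limsup_{t\to\infty}\int_{s\ge S}e\,dx=0$.*

*Proof.* Let $\chi$ increase smoothly from $0$ on $(-\infty,1]$ to $1$ on $[2,\infty)$. Then

$$\frac d{dt}\int\chi(s/S)e\,dx=\int\chi\,u_t\Box u\,dx+\frac1{2S}\int\chi'\Big((Lu)^2+\frac{|\nabla_\omega u|^2}{r^2}\Big)dx.$$

We integrate from $T$ and use (2.3), (2.5), (2.6) and $r^mLu=L\psi-m\psi/r$. This gives

$$\sup_{t\ge T}\int_{s\ge2S}e\,dx\lesssim\frac TSy(T)+\delta(T)+\frac ST\bar E.$$

Take $S=\eta T$ with small $\eta$ and let $T\to\infty$. By Lemma 2.2 the right-hand side is eventually $O(\eta)$. $\square$

*Remark* 2.1. Only the zones $0\le s\le S$ remain to be studied. There (2.6) controls the angular variation of $\psi$ on the scale $r^{-1/2}$, which is the opening of the paraboloid in (1.3).

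## 3 Radiation Fields

### 3.1 Averages on the Sphere

For $r\ge1$ let $P_r=\exp(\Delta_\omega/r)$, so that $\partial_rP_r=-r^{-2}\Delta_\omega P_r$. We use the following standard facts. The first is the Gaussian lower bound [Dav89], and the second is the maximal theorem for the heat semigroup [Ste70]. The third follows from the expansion in spherical harmonics. Norms are those of $L_2(\mathbb S)$.

**Proposition 3.1.**

1. *$P_r$ has a symmetric kernel $p_r\ge0$ of mass one, and $p_r(\omega,\theta)\gtrsim r^m$ for $1-\omega\cdot\theta\le1/r$.*
2. *$\|\sup_r|P_rf|\|\lesssim\|f\|$, and $P_rf\to f$ almost everywhere as $r\to\infty$.*
3. *$\|\Delta_\omega^kP_r\|\lesssim r^k$ for $k=1,2$, $\|\nabla_\omega P_r\|\le\sqrt r$, and*

$$\|f-P_rf\|^2+\|f\|^2-\|P_rf\|^2\lesssim\frac{\|\nabla_\omega f\|^2}r,\qquad\int_1^\infty\|\nabla_\omega P_rf\|^2\frac{dr}{r^2}\le\|f\|^2.$$

The contribution of the dissipation need not be absolutely integrable along a ray. It becomes so after multiplication by the solution, and the next lemma shows that this is enough.

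**Lemma 3.2.** *Let $N$ be continuous on $[r_0,\infty)$ with a finite limit $N_\infty$. Let $D$ be locally absolutely continuous with $D(r_0)=0$. Suppose that*

$$k=\int_{r_0}^\infty|D'|\,|N+D|\,dr<\infty.$$

*Then $D$ has a finite limit, and $\sup D^2\le4\sup N^2+4k$.*

*Proof.* Where $|D|\ge2\sup|N|$, we have $|(D^2)'|\le4|D'|\,|N+D|$. This proves the bound.

Let $\tilde D=D+N_\infty$ and $\eta>0$. For large $r$, the inequality $|\tilde D|\ge\eta$ implies $|N+D|\ge\eta/2$. Hence $\operatorname{sgn}(\tilde D)(|\tilde D|-\eta)_+$ has finite variation near infinity. It follows that $\limsup D-\liminf D\le2\eta$. $\square$

### 3.2 Existence of the Limit

**Proposition 3.3.** *Every solution of (1.1) has a radiation field, and this field vanishes almost everywhere outside $\mathbb R\times\Omega$.*

*Proof.* Suppose that $u_j$ have radiation fields $F_j$ and that $\limsup_tE(u-u_j;t)\to0$. Then $(F_j)$ is a Cauchy sequence, and its limit is the radiation field of $u$. By (1.2) we may therefore assume compactly supported data. By Lemma 2.1 it then suffices to treat a function $u$ such that both $u$ and $u_t$ are admissible.

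Fix $S$ and a large $r_0$. We regard

$$\Psi(r)=\psi(r+s,r,\omega),\qquad\Phi(r)=\psi_t(r+s,r,\omega),\qquad G(r)=r^mg(r+s,r\omega)$$

as functions of $r\ge r_0$ with values in $\mathcal H=L_2([0,S]\times\mathbb S)$. In this proof $\|\cdot\|$ is the norm of $\mathcal H$. A prime denotes the $r$-derivative at fixed $s$, which is $L$. Lemma 2.3, applied to $u$ and $u_t$, and (2.5) give

$$\int_{r_0}^\infty\Big(r\|\Psi'\|^2+r\|\Phi'\|^2+\frac{\|\nabla_\omega\Psi\|^2+\|\nabla_\omega\Phi\|^2+\|\Psi\|^2}{r^2}+\|G\|^2\Big)dr<\infty.\tag{3.1}$$

*Step 1: decomposition.* Put

$$X=P_r\big(\tfrac12\underline L\psi\big)=P_r\big(\Phi-\tfrac12\Psi'\big).$$

By (2.4) we have $X=I+R+D$, where $I(r_0)=D(r_0)=0$ and

$$I'=r^{-2}\Delta_\omega P_rH,\qquad H=\tfrac12\Psi-\Phi,$$

$$R'=\tfrac12r^{-2}P_r\big(\Delta_\omega\Psi'-m(m-1)\Psi\big),\qquad D'=\tfrac12P_r(r^m\Box u).$$

Since $\|R'\|\lesssim r^{-1}\|\Psi'\|+r^{-2}\|\Psi\|$, (3.1) shows that $\int\|R'\|\,dr<\infty$. So $R(r)$ converges for almost every $(s,\omega)$, and $\sup_r|R|\in\mathcal H$.

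*Step 2: the diffractive term.* Expand $H$ and $I$ in an orthonormal basis of spherical harmonics with eigenvalues $-\nu_j$, and put

$$a_j(s)^2=\int_{r_0}^\infty\nu_jr^{-2}H_j^2\,dr.$$

By (3.1), $\sum_j\int_0^Sa_j^2\,ds<\infty$. The Cauchy–Schwarz inequality gives

$$|I_j(r)|\le a_je^{-\nu_j/r},\qquad|I_j(\infty)-I_j(r)|\le a_j\sqrt{\nu_j/r}.$$

Thus $I_\infty\in\mathcal H$ is defined by the coefficients $I_j(\infty)$. The coefficients of $\epsilon(r)=I(r)-P_rI_\infty$ are bounded by $2a_j\min\{e^{-\nu_j/r},\sqrt{\nu_j/r}\}$. Consequently

$$\|\epsilon(r)\|\to0,\qquad\int_{r_0}^\infty\|\epsilon(r)\|^2\,\frac{dr}r<\infty.\tag{3.2}$$

Put $N=R+P_rI_\infty$ and $Y=N+D=X-\epsilon$. By Step 1 and Proposition 3.1.2, $N(r)$ converges almost everywhere and $\sup_r|N|\in\mathcal H$.

*Step 3: the dissipative term.* Let $\beta=P_r[b(r+s,r\,\cdot)]$, so that $\beta\lesssim1/r$. For fixed $r$ and $s$,

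$$\iint p_r(\omega,\theta)\,|P_r\Phi(\omega)-\Phi(\theta)|^2\,d\theta\,d\omega=\int\big(\Phi^2-(P_r\Phi)^2\big)d\omega\lesssim\frac1r\int|\nabla_\omega\Phi|^2d\omega.$$

Together with $b\lesssim1/r$ and $b\Phi^2\le G^2$, this gives

$$\int\beta\,(P_r\Phi)^2\,d\omega\lesssim\int G^2\,d\omega+\frac1{r^2}\int|\nabla_\omega\Phi|^2\,d\omega.$$

Since $Y=P_r\Phi-\frac12P_r\Psi'-\epsilon$, (3.1) and (3.2) imply

$$\iiint\beta Y^2\,dr\,ds\,d\omega<\infty.\tag{3.3}$$

On the other hand, $|D'|^2\le\beta\,P_r(G^2)$ by the Cauchy–Schwarz inequality. Hence $\iiint|D'|\,|Y|<\infty$.

Lemma 3.2 now applies for almost every $(s,\omega)$. It shows that $Y(r)$ converges almost everywhere to a function $F$, and that $\sup_r|Y|\in\mathcal H$. By dominated convergence and (3.2),

$$\|X(r)-F\|\to0.$$

If $\omega\notin\Omega$, then $\int\beta\,dr=\infty$ by (2.1) and Proposition 3.1.1. So (3.3) forces $F=0$ almost everywhere outside $[0,S]\times\Omega$.

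*Step 4: return to fixed time.* Proposition 3.1.3 and (3.1) give $\int\|\Phi-X\|^2\,dr/r<\infty$. Therefore

$$\Big\|\sup_{t/2\le r\le t}|\Phi(r)-F|\Big\|^2\lesssim\int_{t/2}^t\Big(\frac{\|\Phi-F\|^2}r+r\|\Phi'\|^2\Big)dr\to0.$$

Choosing $r=t-s$, we see that $\psi_t(t,t-s,\omega)\to F(s,\omega)$ in $\mathcal H$.

As $S$ is arbitrary and the energy is bounded, this defines $F\in L_2(\mathbb R\times\mathbb S)$, with $F=0$ for $s<0$. Corollary 2.4 controls the region $s\ge S$. By Lemma 2.2 and (2.3), $u_t+u_r$ and $r^{-1}\nabla_\omega u$ tend to zero in $L_2$. This proves (1.5). $\square$

### 3.3 Construction of Non-decaying Solutions

Let $\Sigma\subset\mathbb S$ be a measurable set on which $W$ is bounded, and put $A(r,\omega)=P_r1_\Sigma(\omega)$. The set $\Sigma$ may have no interior points.

**Lemma 3.4.** *We have $\int_1^\infty\int_{\mathbb S}b_0A^2\,d\omega\,dr<\infty$.*

*Proof.* Choose a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Let $Q_r$ have the kernel $q_r(\omega,\theta)=c_r\chi(r(1-\omega\cdot\theta))$, normalized to mass one. Then $c_r\sim r^m$, and symmetry of the kernel gives

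$$\iint b_0\,(Q_r1_\Sigma)^2\,d\omega\,dr\le\iint b_0\,Q_r1_\Sigma\,d\omega\,dr\lesssim\int_\Sigma W\,d\omega<\infty.\tag{3.4}$$

Since $b_0\lesssim1/r$, it remains to prove

$$\int_1^\infty\|(P_r-Q_r)f\|_{L_2(\mathbb S)}^2\,\frac{dr}r\lesssim\|f\|_{L_2(\mathbb S)}^2.\tag{3.5}$$

Schur's test gives $\|\Delta_\omega Q_r\|\lesssim r$. From $q_r\lesssim p_r$ we get

$$\|f-Q_rf\|^2\lesssim\iint p_r(\omega,\theta)|f(\omega)-f(\theta)|^2=2\langle f-P_rf,f\rangle\le\frac2r\|\nabla_\omega f\|^2.$$

The operator $Q_r$ is diagonal in spherical harmonics. On the eigenspace of $-\nu$, these two bounds show that $P_r-Q_r$ has size $O(\min\{\sqrt{\nu/r},\,r/\nu\})$. This proves (3.5). $\square$

**Proposition 3.5.** *For every $\Gamma\in C_0^\infty(\mathbb R)$, the function $F_0=\Gamma'(s)1_\Sigma(\omega)$ is an $L_2$ limit of radiation fields of solutions of (1.1).*

*Proof.* After a shift of time we may assume $\operatorname{supp}\Gamma\subset(0,S)$. For large $t$ put

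$$z=r^{-m}\Gamma(s)A(r,\omega),\qquad\zeta=z_t.$$

By Proposition 3.1.3, in $L_2(\mathbb S)$ we have

$$\|\nabla_\omega A\|\lesssim r^{1/2},\qquad\|\partial_rA\|\lesssim r^{-1},\qquad\|\partial_r^2A\|\lesssim r^{-2}.$$

Hence $E(z;t)\to\|F_0\|_2^2$, and the quantity (2.3) for $z$ is $O(1/t)$. Using $\partial_rA=-r^{-2}\Delta_\omega A$, we also find

$$r^m\Box\zeta=-r^{-2}(2\Gamma''+\Gamma')\Delta_\omega A+O(t^{-2})\quad\text{in }L_2(dr\,d\omega).\tag{3.6}$$

Let $v$ be the solution which has the same Cauchy data as $z$ at a large time $T$. It exists for all times, because $b$ is bounded. Let $F^T$ be its radiation field and $\psi=r^mv$. For $t\ge T$ the function $v$ is admissible, and (1.2), (2.5) and (2.6) give

$$\int_T^\infty\!\!\int bv_t^2\,dx\,dt+\int_T^\infty\!\!\int_{s\le S}\frac{|\nabla_\omega\psi|^2}{r^2}\,dr\,d\omega\,dt+\sup_{t\ge T}\int_{s\le S}\psi^2\,dr\,d\omega\le C,\tag{3.7}$$

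with $C$ independent of $T$.

Consider $J(t)=\int(v_t\zeta-v\zeta_t)\,dx$. Then $J'=-\int(bv_t\zeta+v\Box\zeta)\,dx$. We insert (3.6), integrate by parts on $\mathbb S$, and use (3.7) and (2.1). This gives

$$\int_T^\infty|J'|\,dt\lesssim\Big(\int_{T-S}^\infty\int_{\mathbb S}\Big(b_0A^2+\frac{|\nabla_\omega A|^2}{r^2}\Big)d\omega\,dr\Big)^{1/2}+\frac1T.$$

By Lemma 3.4 and Proposition 3.1.3, the right-hand side tends to zero as $T\to\infty$.

An integration by parts in $r$ at fixed $t$ shows that, uniformly in $T$,

$$J(t)=\int(\psi_t-\psi_r)\,\Gamma'A\,dr\,d\omega+O(1/t).$$

Thus $J(\infty)=2\langle F^T,F_0\rangle$, while $J(T)\to2\|F_0\|_2^2$ as $T\to\infty$. We conclude that

$$\langle F^T,F_0\rangle\to\|F_0\|_2^2,\qquad\|F^T\|_2^2\le E(z;T)\to\|F_0\|_2^2.$$

These two relations imply $F^T\to F_0$ in $L_2$. $\square$

### 3.4 The Criterion

Functions of the form $\Gamma'$ are dense in $L_2(\mathbb R)$, and $\Omega$ is the union of the sets $\{W\le k\}$, $k\in\mathbb N$. So the functions $F_0$ above span a dense subspace of $L_2(\mathbb R\times\Omega)$. Propositions 3.3 and 3.5 therefore give the main result.

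**Theorem 3.6.** *Let $n\ge2$ and let $b$ satisfy (A1) and (A2). Let $W$ be given by (1.3), and let $\Omega=\{W<\infty\}$.*

1. *Every solution of (1.1) has a radiation field $F$ in the sense of (1.5), and $E(v;t)\to\|F\|_2^2$.*
2. *The closure of the space of all these fields is $L_2(\mathbb R\times\Omega)$.*
3. *The energy of every solution tends to zero if and only if $\Omega$ has measure zero.*

*Remark* 3.1. If $\Omega$ has positive measure, the data of decaying solutions form a proper closed subspace. In particular, there are non-decaying solutions with data in $C_0^\infty$.

*Remark* 3.2. Within the class (A1), (A2), producing decay is monotone in $b$ and is unaffected by multiplying $b$ by a positive constant. It depends only on the values of $b$ on the light cone. This contrasts with the rate in the model case, which depends on $\mu$ and for $\mu>2$ is determined by low frequencies [Wir04].

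*Remark* 3.3. Assumption (A2) cannot simply be dropped. Let $n=3$, and let $b=0$ for $1\le t-r\le2$ and $b=1/(1+t)$ elsewhere. Then $W\equiv\infty$. But for $\Gamma\in C_0^\infty(1,2)$, the function $\Gamma(t-r)/r$ is an undamped solution for $t\ge3$.

## 4 Stronger Dissipation

A slowly moving wave is reflected, rather than absorbed, by the edge of a region of sufficiently strong dissipation. For a straight edge this effect is known from Nonnenmacher's appendix to [AL14]. We use it to guide a wave to infinity inside a channel which is thinner than every paraboloid in (1.3).

**Theorem 4.1.** *Let $n\ge2$ and $0\le\gamma<1$. There are smooth time-independent coefficients*

$$0\le b_1\le b\le\langle x\rangle^{-\gamma},$$

*both with $W(\omega)=\infty$ for every $\omega$, such that $b_1$ produces decay and $b$ does not.*

*Proof.* Write $x=(\rho,x')\in\mathbb R\times\mathbb R^{n-1}$ and fix

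$$\frac13+\frac\gamma6<\alpha<\frac12,\qquad R=\rho^\alpha.$$

Choose a smooth $b$ with $0\le b\le\langle x\rangle^{-\gamma}$ such that

- $b=0$ on $\{\rho\ge1,\ |x'|\le R\}$;
- $b=\langle x\rangle^{-\gamma}$ outside $\{\rho>0,\ |x'|<R+1\}$.

Put $b_1=\langle x\rangle^{\gamma-1}b$. Since $\alpha<1/2$, the channel occupies a vanishing fraction of the caps in (1.3) as $r\to\infty$. So $W\equiv\infty$ for both coefficients. By Theorem 3.6, $b_1$ produces decay.

*Step 1: a guided mode.* Let $\varphi_0$ be the first Dirichlet eigenfunction of the unit ball of $\mathbb R^{n-1}$, with eigenvalue $\nu$. It extends to a smooth radial solution of $(\Delta+\nu)\varphi_0=0$ on $\mathbb R^{n-1}$. Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $\rho\ge1$ and $1\le\lambda\le2$ put

$$\eta=\frac{x'}R,\qquad\varepsilon=\rho^{\gamma/2-\alpha},\qquad\varphi(\rho,\eta)=\varphi_0(\eta)\,\chi\Big(\frac{|\eta|-1}\varepsilon\Big),$$

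$$\vartheta=-\frac{\lambda R'|x'|^2}{2R}+\frac{\nu\rho^{1-2\alpha}}{2\lambda(1-2\alpha)},\qquad a_\lambda=R^{-m}e^{i\vartheta}\varphi.$$

Note that $\alpha>\gamma/2$, so $\varepsilon$ is a negative power of $\rho$. The usual computation for the lens transform gives

$$(\lambda^2+\Delta)(e^{-i\lambda\rho}a_\lambda)=e^{-i\lambda\rho}(G_\lambda+H_\lambda),$$

where

$$G_\lambda=R^{-m-2}e^{i\vartheta}(\Delta_\eta+\nu)\varphi,\qquad H_\lambda=\partial_\rho^2a_\lambda-R^{-m}e^{i\vartheta}\big(\lambda^2RR''|\eta|^2\varphi+2i\lambda\varphi_\rho\big).$$

Here $\varphi_\rho$ is taken at fixed $\eta$, and $\partial_\rho^2a_\lambda$ at fixed $x'$.

In the layer $1\le|\eta|\le1+2\varepsilon$ we have

$$\varphi=O(\varepsilon),\qquad\varphi_\rho=O(\varepsilon/\rho),\qquad(\Delta_\eta+\nu)\varphi=O(1/\varepsilon).$$

On the support of $G_\lambda$ we have $|x'|-R\ge\varepsilon R\ge1$, so $b\sim\rho^{-\gamma}$ there. With norms in $L_2(dx')$, it follows that $\|a_\lambda\|\sim1$ and

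$$\|\sqrt b\,a_\lambda\|^2+\|G_\lambda/\sqrt b\|^2\lesssim\rho^{-\gamma}\varepsilon^3+\rho^\gamma R^{-4}\varepsilon^{-1}=2\rho^{\gamma/2-3\alpha}.\tag{4.1}$$

This is integrable in $\rho$ by the choice of $\alpha$.

Next, $\vartheta_\rho=O(\rho^{-2\alpha})$ and $\vartheta_{\rho\rho}=O(\rho^{-1-2\alpha})$. Hence, for some $0<\kappa<1$,

$$\|H_\lambda\|\lesssim\rho^{-4\alpha}+\rho^{-2}\varepsilon^{-1}+\rho^{2\alpha-2}+\rho^{-1}\varepsilon^{3/2}\lesssim\rho^{-1-\kappa}.\tag{4.2}$$

Since $\partial_\lambda\vartheta=O(\rho^{1-2\alpha})$, we also have $\|\partial_\lambda(e^{-i\lambda\rho}H_\lambda)\|\lesssim\rho^{-\kappa}$.

*Step 2: a wave packet.* Take $0\ne k\in C_0^\infty(1,2)$ and put

$$z=(1-\chi(\rho))\int k(\lambda)\,e^{i\lambda(t-\rho)}a_\lambda\,d\lambda.$$

Integration by parts in $\lambda$ shows that $z$ and its derivatives decrease rapidly in $x$, locally uniformly in $t$. By Plancherel's theorem in $t$ and (4.1),

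$$\Box z=\sqrt b\,g+h,\qquad g,\ \sqrt b\,z_t\in L_2(\mathbb R^{1+n}).$$

Here $h$ collects the terms $H_\lambda$ and the derivatives of the cut-off in $\rho$.

For fixed $\rho$, the norms of $h$ and $th$ in $L_2(dt\,dx')$ are $O(\rho^{-1-\kappa})$ and $O(\rho^{-\kappa})$. Hölder's inequality gives $|t|^{(1+\kappa)/2}h\in L_2(\mathbb R^{1+n})$. Therefore $h\in L_1([1,\infty);L_2)$.

For $\rho\ge2$, the norms of $z_t$ and $(t-\rho)z_t$ in $L_2(dt\,dx')$ are $\sim1$ and $O(\rho^{1-2\alpha})$. Integrating over $X\le\rho\le2X$, we obtain for large $X$

$$\int_{X/2}^{3X}\|z_t(t)\|_2^2\,dt\gtrsim X.$$

Thus $\limsup_{t\to\infty}E(z;t)>0$.

*Step 3: an exact solution.* Let $v$ be the complex solution with the Cauchy data of $z$ at time $T$. The difference $d=v-z$ solves $\Box d+bd_t=-\sqrt b\,(\sqrt b\,z_t+g)-h$. Hence

$$\frac d{dt}E(d;t)\le\frac14\|\sqrt b\,z_t+g\|_2^2+\|h\|_2\sqrt{2E(d;t)}.$$

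It follows that $\sup_{t\ge T}E(d;t)\to0$ as $T\to\infty$. For large $T$ the energy of $v$ therefore does not tend to zero. The same holds for its real or imaginary part. $\square$

*Remark* 4.1. Along a sequence of times, this solution keeps a fixed amount of energy in $\{\rho\ge1,\ |x'|\le3R\}$. That is incompatible with (1.5). So the first part of Theorem 3.6 also fails for $\gamma<1$. The mechanism differs from the overdamping of [Wir07], since here $b$ is bounded and, for $\gamma>0$, tends to zero.

## A Appendix – Comparison with Earlier Conditions

### A.1 Conditions along rays

Assume (A1) and (A2). If $b_0(r,\omega)\ge\beta(r)$ with $\int^\infty\beta\,dr=\infty$, then $W\equiv\infty$. If $b_0(r,\omega)\le\beta(r)$ with $\int^\infty\beta\,dr<\infty$, then $W$ is bounded. Within our class this contains the decay and non-decay statements of [Mat77], [Moc76] and [MN96].

More generally, *$b$ produces decay if $\int_1^\infty b_0(r,\omega)\,dr=\infty$ for almost every $\omega$.* Indeed, suppose that $W$ is bounded on a set $\Sigma$ of positive measure. By the theorems of Lebesgue and Egorov, $Q_r1_\Sigma\ge1/2$ for all large $r$ on a fixed subset of positive measure. By (3.4), the integral along the ray is finite almost everywhere on this subset.

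This condition is not necessary. Choose sets $\Sigma_j\subset\mathbb S$ of measure $O(2^{-j})$ which fill a fraction $\gtrsim2^{-j}$ of every cap of radius at least $2^{-2^j}$. Put

$$b(x)=1/r\quad\text{if }\ 2^{2^j}\le r<2^{2^{j+1}}\text{ and }\omega\in\Sigma_j\text{ for some }j\ge1,$$

and $b=0$ elsewhere. Every $j$ contributes at least a fixed amount to $W(\omega)$, so $b$ produces decay. Yet by the Borel–Cantelli lemma, almost every ray from the origin meets $\{b>0\}$ only in a bounded set.

### A.2 Coefficients depending only on time

In this case neither (A1) nor (A2) is needed. For a single oscillator, the series below goes back to Smith [Smi61] and to Hatvani, Krisztin and Totik [HKT95], who use additional lower bounds on $b$. An average over the frequency removes such bounds.

**Theorem A.1.** *Let $b=b(t)\ge0$ be locally integrable, and let $B(t)=\int_0^tb$. Then $b$ produces decay if and only if $B(\infty)=\infty$ and*

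$$\sum_k(t_{k+1}-t_k)^2=\infty,\qquad t_k=\min\{t:B(t)=k\}.$$

*Proof.* If $B$ is bounded, then $E(v;t)\ge e^{-2B(\infty)}E(v;0)$. So let $B(\infty)=\infty$, and put $d_k=t_{k+1}-t_k$. The Fourier modes solve $u''+bu'+\lambda^2u=0$ with $\lambda=|\xi|$.

Suppose that $\sum d_k^2<\infty$. If $u(t_l)=1$, $u'(t_l)=0$ and $0<\lambda\le1$, then $|u|\le1$ for $t\ge t_l$, and

$$|u(t)-1|\le\int_{t_l}^\infty\!\int_{t_l}^{\tau}e^{B(\sigma)-B(\tau)}\,d\sigma\,d\tau\le\sum_{l\le j\le k}e^{j+1-k}d_jd_k.$$

For large $l$ this is at most $1/2$, which gives non-decaying solutions.

Conversely, suppose that $b$ does not produce decay. Then for a set of $\lambda>0$ of positive measure there is a real solution $u$ with $\inf(\lambda^2u^2+u'^2)>0$. It satisfies $\int bu'^2\,dt<\infty$.

Let $I_k=[t_k,t_{k+3}]$, and let $w$ solve $w''+\lambda^2w=0$ with the data of $u$ at $t_k$. Since $\int_{I_k}b=3$, Duhamel's formula gives $\int_{I_k}bw'^2\lesssim\int_{I_k}bu'^2$. The function $w'$ is a multiple of $\sin(\lambda t+\theta_k)$ with amplitude bounded below uniformly in $k$. Also,

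$$|\sin\lambda(\tau-\sigma)|\le|\sin(\lambda\tau+\theta_k)|+|\sin(\lambda\sigma+\theta_k)|.$$

Hence

$$\sum_k\iint_{I_k\times I_k}b(\sigma)b(\tau)\sin^2\lambda(\tau-\sigma)\,d\sigma\,d\tau<\infty.$$

This sum is bounded on some bounded set $\Lambda$ of positive measure. By continuity and the Riemann–Lebesgue lemma, $\int_\Lambda\sin^2(\lambda h)\,d\lambda\gtrsim\min\{h^2,1\}$. Integrate over $\Lambda$, and restrict $\sigma$ to $[t_k,t_{k+1}]$ and $\tau$ to $[t_{k+2},t_{k+3}]$. This gives $\sum\min\{d_{k+1}^2,1\}<\infty$, and hence $\sum d_k^2<\infty$. $\square$
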